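\documentclass[a4paper, oneside, 10pt]{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\title{\textbf{A Jewett--Krieger theorem for non-discrete groups and the dynamics of Delone sets of finite local complexity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[definition]{Example}

\let\epsilon=\varepsilon
\let\phi=\varphi
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\av}{\operatorname{av}}

\begin{document}
\maketitle

\begin{abstract}
We show that every free ergodic action of a non-discrete, non-compact, second countable, amenable and unimodular group is isomorphic to a strictly ergodic Delone dynamical system. If the group is a simply connected nilpotent Lie group that carries a cut and project scheme, for instance $\R^d$, then the Delone set can be chosen of finite local complexity exactly when the action has finite entropy. For such groups entropy is thus the only obstruction to realizing a free ergodic action by a quasicrystal.
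\end{abstract}

\section{Introduction}

Much of the theory of aperiodic order consists in reading off properties of a point set from a dynamical system \cite{BG}. Throughout, $G$ is a second countable locally compact group which is amenable and unimodular, and neither discrete nor compact. A subset $\omega\subseteq G$ is \emph{Delone} if it is uniformly discrete and relatively dense. It has \emph{finite local complexity (FLC)} if $\omega\omega^{-1}$ is locally finite, that is, meets every compact set in a finite set. The closure of $\{\omega g;\,g\in G\}$ in the space of closed subsets of $G$ is the \emph{hull} of $\omega$, and the translation action on it is the \emph{Delone dynamical system} of $\omega$. The best behaved hulls are the \emph{strictly ergodic} ones, which are minimal and carry only one invariant probability measure. For an FLC Delone set in $\R^d$ this means that the set is repetitive and has uniform patch frequencies.

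The classical examples come from Meyer's \emph{cut and project schemes (CPS)} \cite{Meyer}. Such a scheme consists of a locally compact group $H$ and a uniform lattice in $G\times H$ that projects injectively to $G$ and densely to $H$. One calls $G$ its \emph{physical space}. In order to measure the complexity of Delone dynamical systems, Hauser \cite{Hauser} developed topological entropy for actions of physical spaces. Hauser and Schneider \cite{HS} then treated topological and measure theoretic entropy for all amenable unimodular groups. With this invariant available one can ask the basic question about the scope of the theory. Which measure preserving actions of $G$ are Delone dynamical systems, and is there any restriction besides entropy?

For discrete groups the corresponding question has a classical answer. By the theorems of Jewett \cite{Jewett} and Krieger \cite{Kr70,Kr72}, every free ergodic $\mathbb{Z}$-action has a strictly ergodic model, which can be taken to be a subshift if the entropy is finite. The extension to countable amenable groups is due to Rosenthal and Weiss, see \cite{Weiss}. Strictly ergodic models of flows were built by Jacobs \cite{Jacobs} and by Denker and Eberlein \cite{DE}. We know of no such theorem for general non-discrete groups. In contrast to the situation in \cite{Hauser}, passing to a uniform lattice $\Gamma$ does not settle the matter. A model of the restricted action need not carry a continuous action of $G$, and an action induced from $\Gamma$ always has $G/\Gamma$ as a factor. Our first result needs neither a lattice nor a CPS.

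\begin{theorem}\label{the:JK}
Every free ergodic action of $G$ is isomorphic to a strictly ergodic Delone dynamical system.
\end{theorem}

Finite local complexity is a much more rigid requirement, since it prescribes the relative positions of nearby points exactly. Rudolph \cite{Ru76,Ru88} showed that every free action of $\R^d$ factors onto a space of tilings by finitely many boxes, and Kra, Quas and \c{S}ahin \cite{KQS} reduced the number of boxes. These results do not concern unique ergodicity. Bellissard and Palmer \cite{BP} obtained uniquely ergodic FLC tilings that model random decorations of a periodic crystal. The next theorem gives a complete answer for free ergodic actions of nilpotent physical spaces. By a theorem of Machado \cite{Machado} these are the groups whose Lie algebra has a basis with algebraic structure constants. They include $\R^d$, the Heisenberg groups and many groups without lattices.

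\begin{theorem}\label{the:FLC}
Let $G$ be a simply connected nilpotent Lie group which is the physical space of a CPS. For a free ergodic action of $G$ the following are equivalent.
\begin{itemize}
\item[(i)] The action has finite entropy.
\item[(ii)] It is isomorphic to the hull of an FLC Delone set, equipped with some invariant measure.
\item[(iii)] It is isomorphic to a strictly ergodic hull of an FLC Delone set.
\end{itemize}
\end{theorem}

To our knowledge the implication from (i) to (iii) is new already for $\R^d$ with $d\geq 2$, where it takes the following form.

\begin{corollary}\label{cor:Rd}
Every free ergodic action of $\R^d$ of entropy $h<\infty$ is isomorphic to the Delone dynamical system of a repetitive FLC Delone set with uniform patch frequencies and patch counting entropy $h$.
\end{corollary}

So the three standard order assumptions on a quasicrystal do not restrict the spectral or mixing properties of a free action, except through the finiteness of entropy. Some hypothesis on the group is needed in Theorem \ref{the:FLC}, as Example \ref{exa:noFLC} shows. We do not decide what happens for solvable Lie groups in general.

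As in \cite{Jewett,HR}, we obtain uniformity by overwriting atypical patches with typical ones on larger and larger scales. The difficulty is that the seams created on infinitely many scales may pile up. We avoid this by making each correction a local rule that succeeds on \emph{every} input, and by applying the corrections of small scale last. The inputs have to range over a space in which patches can be pasted. Factors of spaces with a similar gluing property were used for discrete groups in \cite{FT}. For Theorem \ref{the:FLC} we build such a space from maps of $G$ into the compact quotient of an arithmetic CPS that drift slowly in the internal direction.

Section \ref{sec:prelims} collects notation and the results that we quote. Theorem \ref{the:JK} is proved in Section \ref{sec:models}. In Section \ref{sec:CPS} we obtain strictly ergodic models consisting of FLC sets with infinitely many marks, and in Section \ref{sec:entropy} we use finite entropy to remove the marks.

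\section{Preliminaries}\label{sec:prelims}

\subsection{Groups and Delone sets}

We fix a Haar measure $\mu$ and a proper right invariant metric $d$ that induces the topology of $G$ \cite{Struble}. We write $|g|:=d(e,g)$ and $B_R:=\{g;\,|g|\leq R\}$, so that $d(g,h)=|gh^{-1}|$. A sequence $(T_k)$ of compact sets of positive measure is \emph{Van Hove} if $\mu(KT_k\cap K\overline{T_k^c})/\mu(T_k)\to 0$ for all compact $K$. Such sequences exist by our assumptions on $G$, see \cite[Section 2.4]{Hauser}. For a bounded function $f$ on a $G$-space we put
\[\av_F f(x):=\frac{1}{\mu(F)}\int_F f(g.x)\,d\mu(g).\]
By amenability, topological factors of uniquely ergodic systems are uniquely ergodic, and the support of the measure of a uniquely ergodic system is strictly ergodic.

A subset of $G$ is \emph{$r$-separated} if distinct points have distance at least $r$, and \emph{$\rho$-dense} if every element of $G$ has distance at most $\rho$ from one of its points. It is Delone if it has both properties for some $r,\rho>0$. An \emph{$r$-net} is an $r$-separated and $2r$-dense set. For a compact metrizable space $A$ let $\mathcal{D}(r,\rho,A)$ consist of the $r$-separated and $\rho$-dense sets whose points carry marks from $A$. With the Chabauty--Fell topology of closed subsets of $G\times A$ this is a compact metrizable space, on which $G$ acts continuously by $g.\omega:=\omega g^{-1}$. For unmarked sets we write $\mathcal{D}(r,\rho)$.

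\begin{lemma}\label{lem:unmark}
If $A$ is finite or a Cantor set, then $\mathcal{D}(r,\rho,A)$ is topologically conjugate to a system of unmarked Delone sets. For finite $A$ the conjugacy preserves FLC.
\end{lemma}
\begin{proof}
Choose $c_0,a\in G$ with $0<4|a|<|c_0|<r/8$. As $G$ is not discrete, we can identify $A$ with a subset of the ball of radius $|c_0|/4$ around $c_0$ that is so small that $Aa^{-1}\cap A=\emptyset$. Replace a point $g$ with mark $c$ by the cluster $\{g,ag,cg\}$. Clusters have diameter less than $r/4$ and mutual distance more than $r/2$. Within a cluster, $\{g,ag\}$ is the closest pair, and $g$ is the only member $p$ of this pair with $cgp^{-1}\in A$. So this continuous equivariant map is injective. The new difference set lies in $F\omega\omega^{-1}F^{-1}$ with $F=\{e,a\}\cup A$.
\end{proof}

\subsection{Actions and cross sections}

An \emph{action} is a Borel action of $G$ on a standard probability space $(X,\nu)$ that preserves $\nu$. It is \emph{free} if almost all stabilizers are trivial. We discard invariant null sets without comment, so we may assume that all stabilizers are trivial. Each orbit then carries the metric $d(x,g.x):=|g|$. A \emph{cross section} is a Borel set $Y\subseteq X$ that is $r$-separated and $\rho$-dense in every orbit, for some $r,\rho>0$. We use three standard facts.
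\begin{itemize}
\item[(C1)] For each $r>0$ some Borel set is an $r$-net in every orbit \cite{Kechris}, \cite[Section 2]{Slutsky}.
\item[(C2)] A Borel graph whose degrees are less than $m$ has a proper Borel colouring with $m$ colours \cite[Proposition 4.6]{KST}.
\item[(C3)] A cross section $Y$ carries a finite non-zero measure $\nu_Y$ that is preserved by partial Borel injections along orbits. It satisfies $\nu(B_t.N)=\mu(B_t)\nu_Y(N)$ if $N\subseteq Y$ is Borel and $R$-separated and $2t<R$. If the action is ergodic, then so is the orbit relation on $Y$ \cite[Proposition 4.3]{KPV}.
\end{itemize}

\subsection{Entropy}

We identify finite partitions with functions taking finitely many values, and write $\alpha_F(x):=(\alpha(g.x))_{g\in F}$. For a Delone set $\Lambda$ and a Van Hove sequence $(T_k)$, the \emph{entropy} of an action is
\[h(X,\nu):=\sup_\alpha\limsup_{k\to\infty}\frac{H_\nu(\alpha_{\Lambda\cap T_k})}{\mu(T_k)},\]
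where $\alpha$ runs over the finite Borel partitions. By \cite{HS} this depends neither on $\Lambda$ nor on $(T_k)$, and it is the usual entropy if $G$ has a uniform lattice. For a continuous action on a compact metric space it is at most the topological entropy \cite[Theorem 6.30]{HS}.

\subsection{Nilpotent Lie groups}

On a simply connected nilpotent Lie group we always use a right invariant Riemannian metric. There is $Q$ such that $\mu(B_R)/R^Q$ has a positive finite limit as $R\to\infty$ \cite{Pansu,Breuillard}. In particular balls with radii tending to infinity form a Van Hove sequence. Since $\operatorname{Ad}(g)$ is a polynomial in $\log g$, and $\log g$ grows polynomially in $|g|$, there are constants $C$ and $s$ with
\begin{equation}\label{equ:conj}
|g\delta g^{-1}|\leq C(1+|g|)^s|\delta|\qquad(g,\delta\in G).
\end{equation}

\section{Strictly ergodic models}\label{sec:models}

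In this section $(X,\nu)$ is a free ergodic action of $G$.

\subsection{Configuration spaces and pasting}

\begin{definition}
A \emph{configuration space} is a compact metrizable space $\Sigma$ whose points are finite or infinite sequences of functions on $G$, called \emph{tracks}, subject to two conditions. The formula $(g.\sigma)(h):=\sigma(hg)$ defines a continuous action. Every sequence in $\Sigma$ that is eventually constant on each compact subset of $G$ converges in $\Sigma$ to its pointwise limit.

A function on $\Sigma$ is \emph{local} if it depends only on the restrictions of finitely many tracks to a compact set. An equivariant Borel map $\Psi$ between configuration spaces is \emph{local} if the value at $e$ of each track of $\Psi(\sigma)$ is a local function of $\sigma$.
\end{definition}

Locality is preserved under composition. We regard a marked set as a function that takes a blank value off the set. Two spaces with a single track will be used repeatedly.
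\begin{itemize}
\item $\mathcal{S}(r)$ is the space of all $r$-separated sets, the empty set included.
\item For $L\geq 3r$, $\mathcal{M}(r,L)$ is the space of $r$-nets coloured by $\{1,\dots,m\}$ in such a way that each colour class is $L$-separated. Here $m$ is the largest cardinality of an $r$-separated subset of $B_L$.
\end{itemize}
By (C1) and (C2) there is an equivariant Borel map $X\to\mathcal{M}(r,L)$, which sends $x$ to the coloured set of return times to a cross section. When we multiply a configuration space by one of these spaces, the new track is listed first.

\begin{definition}\label{def:pasting}
An equivariant Borel map $\pi$ from $X$ to a configuration space $\Sigma$ \emph{admits pasting} if there is a Van Hove sequence $(T_k)$ with the following property. Let $K\subseteq G$ be compact, $j\in\N$ and $\epsilon>0$. If $k$ is large enough, then for $T:=T_k$ and every $x\in X$ there are Borel maps $p\colon\Sigma\to\Sigma$ and $\delta\colon\Sigma\to G$ and a Borel set $T'\subseteq T$ such that for all $\sigma\in\Sigma$
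\begin{itemize}
\item[(a)] $p(\sigma)$ and $\sigma$ agree outside $T$;
\item[(b)] $\delta(\sigma)$ and each track of $p(\sigma)|_T$ depend only on finitely many tracks of $\sigma|_T$;
\item[(c)] the first $j$ tracks of $p(\sigma)$ and of $\pi(\delta(\sigma).x)$ agree on $KT'$;
\item[(d)] $\mu(T\setminus T')\leq\epsilon\mu(T)$ and $\mu(T\delta(\sigma)\setminus T)\leq\epsilon\mu(T)$.
\end{itemize}
\end{definition}

Thus a slightly shifted patch of $\pi(x)$ can be inserted into an arbitrary configuration. The map to the one point space admits pasting, with $\delta=e$. Non-trivial shifts will only be needed in Section \ref{sec:CPS}.

\begin{lemma}\label{lem:product}
Let $\pi\colon X\to\Sigma$ admit pasting, and let $\pi'$ be an equivariant Borel map from $X$ to $\mathcal{M}(r,L)$ or $\mathcal{S}(r)$. Then $(\pi,\pi')$ admits pasting.
\end{lemma}
\begin{proof}
We keep $T$, $p$ and $\delta$ for the first factor. Given $(\sigma,N)$ with $N\in\mathcal{M}(r,L)$, put $N^\circ:=\pi'(\delta(\sigma).x)$ and $t(g):=d(g,G\setminus T)$. Take the points of $N$ with $t\leq 2L$ and the points of $N^\circ$ with $t>3L$, all with their colours. This set satisfies both separation conditions. Every element of $G$ outside the zone
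\[\{g;\,2L-2r<t(g)\leq 3L+2r\}\]
lies within $2r$ of it. Now run through a fixed finite $r$-dense subset of the zone. Add a point if it has distance at least $r$ from all points present, and give it the least colour that does not occur at distance less than $L$. Such a colour exists by the choice of $m$.

The result lies in $\mathcal{M}(r,L)$. As $L<t\leq 4L$ on the zone, we have only inspected $N\cap T$, and the result equals $N$ outside $T$ and $N^\circ$ on $\{t>4L\}$. By the Van Hove property, the proportion of $g\in T_k$ with $Kg\subseteq\{t>4L\}$ tends to $1$. This gives (c) and (d). For $\mathcal{S}(r)$ take $L=3r$ and add no points.
\end{proof}

\subsection{Correcting averages by a local rule}

The next proposition turns a bound on an integral into a bound on the averages of all configurations. Its first step is the quasi-tiling algorithm of Ornstein and Weiss \cite{OW}, driven by a colouring as in \cite{DH}.

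\begin{proposition}\label{pro:correction}
Let $\pi\colon X\to\Sigma$ admit pasting, let $0<\epsilon\leq 1/2$, and let $f\colon\Sigma\to[0,1]$ be a local Borel function with $\int f\circ\pi\,d\nu\leq\epsilon^2$. Let $K\subseteq G$ be compact. Then there are a space $\mathcal{M}=\mathcal{M}(r,L)$, a local map $\Psi\colon\Sigma\times\mathcal{M}\to\Sigma$ and a compact set $F$ of positive measure such that
\begin{itemize}
\item[(i)] $\av_Ff(\Psi(\sigma,N))\leq 12\epsilon$ for all $(\sigma,N)\in\Sigma\times\mathcal{M}$;
\item[(ii)] for every equivariant Borel map $\pi'\colon X\to\mathcal{M}$, the configurations $\Psi(\pi(x),\pi'(x))$ and $\pi(x)$ agree on $K$ with probability at least $1-2\epsilon$.
\end{itemize}
\end{proposition}
\begin{proof}
Enlarge $K$ so that $e\in K=K^{-1}$ and $f(\sigma)$ depends only on $\sigma|_K$. Let $T$ be a sufficiently late member of the Van Hove sequence. By Fubini's theorem there is $x$ with $\av_Tf(\pi(x))\leq\epsilon^2$. Apply Definition \ref{def:pasting} to this $x$, with $\epsilon/2$ in place of $\epsilon$ and with $j$ covering the tracks on which $f$ depends. For $g\in T'$ we have $f(g.p(\sigma))=f(g\delta(\sigma).\pi(x))$. Hence
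\begin{equation}\label{equ:pasted}
\av_Tf(p(\sigma))\leq \epsilon^2+\epsilon/2+\epsilon/2\leq 2\epsilon\qquad\text{for all }\sigma\in\Sigma.
\end{equation}
Fix $l$ with $(1-\epsilon/2)^l\leq\epsilon$. Choose such sets $T_1,\dots,T_l$, with maps $p_1,\dots,p_l$, so that
\[\mu(KT_i\setminus T_i)\leq\epsilon\mu(T_i)\quad\text{and}\quad\mu(T_i^{-1}T_{i'}\setminus T_{i'})\leq\epsilon\mu(T_{i'})\text{ for }i<i'.\]
Choose $r$ such that $\mu(T_iu\,\triangle\,T_i)\leq\epsilon\mu(T_i)/2$ for all $i$ and all $u\in B_{2r}$. Choose $L\geq 3r$ greater than $|g|$ for all $g\in\bigcup_iT_i^{-1}T_i$.

\emph{Step 1: tiles.} Let $N\in\mathcal{M}(r,L)$. There is one round for each shape $i=l,\dots,1$ and, within each shape, for each colour. In such a round we consider the sets $T_ic$, where $c\in N$ has the given colour. They are pairwise disjoint. We accept $T_ic$ as a \emph{tile} if the tiles of earlier rounds cover at most an $\epsilon$-fraction of it. For a tile $\tau$ let $\tau^*$ be the part that was not covered earlier. The sets $\tau^*$ are disjoint and $\mu(\tau^*)\geq(1-\epsilon)\mu(\tau)$.

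Let $F$ run through a Van Hove sequence and put $D(E):=\mu(E\cap F)/\mu(F)$. All terms $o(1)$ below are uniform in $\sigma$ and $N$. Tiles within a fixed distance of $F$ lie in $K'F$ for a fixed compact set $K'$. Therefore
\begin{equation}\label{equ:volume}
\sum\nolimits_\tau\mu(\tau)\leq(2+o(1))\mu(F),
\end{equation}
where the sum extends over these tiles.

Let $U_i$ be the union of the tiles of shapes $i,\dots,l$, and let $U_{l+1}:=\emptyset$. Every $c\in N$ satisfies $\mu(T_ic\cap U_i)\geq\epsilon\mu(T_i)$, whether $T_ic$ was accepted or not. By the choice of $r$ we get $\mu(T_ig\cap U_i)\geq\epsilon\mu(T_i)/2$ for all $g\in G$. If $g\notin T_i^{-1}U_{i+1}$, this intersection lies in $U_i\setminus U_{i+1}$. For every Borel set $E$ we have
\[\int_F\mu(T_ig\cap E)\,d\mu(g)=\int_{T_i}\mu(tF\cap E)\,d\mu(t)=\mu(T_i)\mu(F)(D(E)+o(1)).\]
Moreover $D(T_i^{-1}U_{i+1})\leq D(U_{i+1})+2\epsilon+o(1)$ by \eqref{equ:volume}. Together these give
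\[D(U_i)-D(U_{i+1})\geq\frac{\epsilon}{2}\bigl(1-D(U_{i+1})-2\epsilon\bigr)-o(1).\]
So $u_i:=1-D(U_i)-2\epsilon$ satisfies $u_i\leq(1-\epsilon/2)u_{i+1}+o(1)$, and hence $1-D(U_1)\leq 3\epsilon+o(1)$.

\emph{Step 2: the rule.} Call a tile $T_ic$ \emph{bad} if $\av_{T_i}f(c.\sigma)>2\epsilon$, where $\sigma$ is the input. Go through the rounds again, and for each bad tile $T_ic$ apply $\sigma'\mapsto c^{-1}.p_i(c.\sigma')$ to the current configuration $\sigma'$. By (a) and (b) this operation reads and writes only inside the tile. The operations of one round therefore commute. As the tiles form a locally finite family, performing all of them gives an element of $\Sigma$. Let $\Psi(\sigma,N)$ be the configuration after the last round. There are finitely many rounds, so $\Psi$ is a local map.

\emph{Step 3: estimates.} Let $E$ be the set of $g$ that lie in no tile, or for which $Kg$ meets two tiles. In the second case $g\in K\tau\setminus\tau^*$ for one of the two tiles $\tau$. Since $\mu(K\tau\setminus\tau^*)\leq 2\epsilon\mu(\tau)$, Step 1 and \eqref{equ:volume} give $D(E)\leq 7\epsilon+o(1)$.

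Let $\tau$ be a tile and $g\in\tau\setminus E$. If $\tau$ is not bad, then $f(g.\Psi(\sigma,N))=f(g.\sigma)$. If $\tau$ is bad, then $f(g.\Psi(\sigma,N))$ has the value that it had directly after the operation at $\tau$. By \eqref{equ:pasted}, the integral of $f(g.\Psi(\sigma,N))$ over $\tau\setminus E$ is at most $2\epsilon\mu(\tau)$ in both cases. Hence $\av_Ff(\Psi(\sigma,N))\leq 11\epsilon+o(1)$, which proves (i).

For (ii) let $E'$ be the union of the sets $K\tau$ over the bad tiles. A bad tile satisfies $\int_{\tau^*}f(g.\sigma)\,d\mu(g)\geq\epsilon\mu(\tau)\geq\epsilon\mu(K\tau)/2$. Thus
\[D(E')\leq\frac{2}{\epsilon\mu(F)}\int_{K'F}f(g.\sigma)\,d\mu(g).\]
Substitute $(\sigma,N)=(\pi(x),\pi'(x))$ and integrate over $x$. By invariance the left side becomes the probability that $e\in E'$, and the right side is at most $2\epsilon+o(1)$. If $e\notin E'$, nothing is changed on $K$.
\end{proof}

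\subsection{Proof of Theorem \ref{the:JK}}

\begin{proposition}\label{pro:model}
Let $\pi\colon X\to\Sigma$ admit pasting and let $V\colon\Sigma\to\mathcal{D}(r,\rho)$ be a local map. Then $(X,\nu)$ is isomorphic to a strictly ergodic subsystem of $\Omega:=\mathcal{D}(r,\rho,\{0,1\}^\N)$, all of whose underlying unmarked sets lie in the closure of $V(\Sigma)$.
\end{proposition}
\begin{proof}
We view $\Omega$ as a configuration space with one track for the underlying set and one for each digit of the marks. By the Stone--Weierstrass theorem there are continuous local functions $f_1,f_2,\ldots\colon\Omega\to[0,1]$ with dense linear span. After inserting constant functions we may assume that $f_i$ involves no digit beyond the $i$-th. Let $C_1,C_2,\dots$ be Borel sets that separate the points of $X$, each listed infinitely often.

We construct maps $\pi_n\colon X\to\Sigma_n$ that admit pasting, and local maps $\Theta_n\colon\Sigma_n\to\Omega$ for which all digits beyond the $n$-th are zero. Write $V_n:=\Theta_n\circ\pi_n$. We start with $\pi_0:=\pi$ and $\Theta_0:=V$.

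Given stage $n$, put $\epsilon_n:=2^{-n-1}$ and $a_{n,i}:=\int f_i\circ V_n\,d\nu$. By the mean ergodic theorem there is a compact set $F_n'$ such that the continuous local function
\[u_n:=\max_{i\leq n}\bigl|\av_{F_n'}f_i-a_{n,i}\bigr|\qquad(u_0:=0)\]
satisfies $\int u_n\circ V_n\,d\nu\leq\epsilon_n^2$. Apply Proposition \ref{pro:correction} to $\pi_n$, $\epsilon_n$ and $u_n\circ\Theta_n$, with $K$ so large that $\sigma|_K$ determines $\Theta_n(\sigma)$ on $B_n$. We obtain $\mathcal{M}_n$, $\Psi_n$ and $F_n$, and we fix an equivariant Borel map $\pi_n'\colon X\to\mathcal{M}_n$. Put
\[\Sigma_{n+1}:=\Sigma_n\times\mathcal{M}_n\times\mathcal{S}(r).\]
Let $\Theta_{n+1}(\sigma,N,S)$ be $\Theta_n(\Psi_n(\sigma,N))$, with the $(n+1)$-th digit set to $1$ at the points that belong to $S$. Let $\pi_n''(x)$ be the set of points $g$ of $\Theta_n(\Psi_n(\pi_n(x),\pi_n'(x)))$ with $g.x\in C_{n+1}$. Then $\pi_{n+1}:=(\pi_n,\pi_n',\pi_n'')$ admits pasting by Lemma \ref{lem:product}. This completes the construction.

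With probability at least $1-2\epsilon_n$, the sets $V_{n+1}(x)$ and $V_n(x)$ agree on $B_n$ up to and including the $n$-th digit. Let $X_1$ be the set of $x$ for which such agreement holds on each compact set for all large $n$. It is invariant, and conull by the Borel--Cantelli lemma. On $X_1$ the maps $V_n$ converge to an equivariant Borel map $V_\infty$. If $g$ is a point of $V_\infty(x)$, then the $n$-th digit of its mark is $1_{C_n}(g.x)$ for all large $n$. So the mark determines $g.x$, and $V_\infty$ is injective. Let $\Omega_0$ be the support of the image of $\nu$. The assertion on the underlying sets is clear.

Fix $n$ and let $n'>n$. By construction, every element of $\Theta_{n'}(\Sigma_{n'})$ agrees up to the $n$-th digit with an element of the image of $\Theta_n\circ\Psi_n$. So it satisfies the closed condition $\av_{F_n}u_n\leq 12\epsilon_n$. This condition passes to $V_\infty(X_1)$ and then to $\Omega_0$. Any invariant probability measure $\lambda$ on $\Omega_0$ therefore satisfies
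\[\Bigl|\int f_i\,d\lambda-a_{n,i}\Bigr|\leq\int u_n\,d\lambda\leq 12\epsilon_n\qquad(i\leq n).\]
Letting $n\to\infty$ shows that $\lambda$ is unique. It has full support, so $\Omega_0$ is strictly ergodic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:JK}]
By Lemma \ref{lem:product}, any equivariant Borel map $X\to\mathcal{M}(1,3)$ admits pasting. Apply Proposition \ref{pro:model} to the map $V$ that forgets the colours, and then apply Lemma \ref{lem:unmark}. A minimal system of Delone sets is the hull of each of its elements.
\end{proof}

\section{Finite local complexity via cut and project schemes}\label{sec:CPS}

In this section $G$ is a simply connected nilpotent Lie group of class $\ell$ which is the physical space of a CPS, and $(X,\nu)$ is a free action of $G$. We prove the following statement. Taken by itself, the map $V\circ\pi$ in it provides a cross section with FLC return times, which is a nilpotent analogue of Rudolph's theorem.

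\begin{theorem}\label{the:geometry}
There are a map $\pi\colon X\to\Sigma$ that admits pasting, a local map $V\colon\Sigma\to\mathcal{D}(r,\rho)$ and a locally finite set $\Delta\subseteq G$ such that $V(\sigma)V(\sigma)^{-1}\subseteq\Delta$ for all $\sigma\in\Sigma$.
\end{theorem}

\subsection{An arithmetic scheme}

We first replace the given CPS by one in which a precise adjustment in $G$ costs only a short move in the internal space.

\begin{lemma}\label{lem:scheme}
For every $\theta>0$ there are a simply connected nilpotent Lie group $H$ of class at most $\ell$, a uniform lattice $\Gamma\subseteq G\times H$ and a constant $C$ with the following property. Put $Z:=(G\times H)/\Gamma$ and $z_0:=\Gamma\in Z$. For $0<\epsilon\leq 1$, every $z\in Z$ can be written as
\[z=(\delta,\exp U)z_0\quad\text{with}\quad|\delta|\leq\epsilon,\quad\|U\|\leq C\epsilon^{-\theta},\]
where $\delta$ and $U$ are Borel functions of $z$.
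\end{lemma}
\begin{proof}
A physical space contains a uniform approximate lattice \cite[Proposition 2.13]{BH}. By \cite[Theorem 1.5]{Machado} the Lie algebra $\mathfrak{g}$ therefore has a form $\mathfrak{g}_\mathbb{K}$ over a number field $\mathbb{K}\subseteq\R$. Enlarge $\mathbb{K}$ until its degree $D$ satisfies $D>1$ and $\ell/(D-1)\leq\theta$. Choose a basis $X_1,\dots,X_n$ of $\mathfrak{g}_\mathbb{K}$ such that $[\mathfrak{g},X_i]$ lies in the span of $X_{i+1},\dots,X_n$.

The ring of integers $\mathcal{O}$ is a lattice in $\mathbb{K}_\R:=\mathbb{K}\otimes_\mathbb{Q}\R=\R\times\mathbb{K}'$, where $\mathbb{K}'$ is the product of the other archimedean completions. Accordingly $\mathfrak{g}_\mathbb{K}\otimes_\mathbb{Q}\R=\mathfrak{g}\oplus\mathfrak{h}$. Let $H$ be the simply connected group with Lie algebra $\mathfrak{h}$. The set $\exp(\sum_i\mathcal{O}X_i)$ generates a uniform lattice $\Gamma$ in $G\times H$ \cite[Theorem 2.12]{Raghunathan}.

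We claim that $P+\mathcal{O}=\mathbb{K}_\R$ implies
\begin{equation}\label{equ:domain}
G\times H=\exp(PX_n)\cdots\exp(PX_1)\Gamma.
\end{equation}
Let $N_i$ be the normal subgroup $\exp(\sum_{j\geq i}\mathbb{K}_\R X_j)$. Suppose that an element lies in $N_ip\Gamma$ with $p\in\exp(PX_{i-1})\cdots\exp(PX_1)$. Then it lies in $N_{i+1}\exp((t+a)X_i)p\Gamma$ for some $t\in P$ and $a\in\mathcal{O}$. As $\exp(aX_i)\in\Gamma$ is central modulo $N_{i+1}$, this set equals $N_{i+1}\exp(tX_i)p\Gamma$. The claim follows by induction on $i$.

By Dirichlet's unit theorem, the logarithms of the units are cocompact in the hyperplane given by the product formula. So for $0<\epsilon'\leq 1$ there is a unit $u$ with $|u|\leq C\epsilon'$ whose other conjugates have modulus at most $C(\epsilon')^{-1/(D-1)}$. Fix a compact set $P_0$ with $P_0+\mathcal{O}=\mathbb{K}_\R$, and use \eqref{equ:domain} with $P=uP_0$. The $G$-component of the product of exponentials has length at most $C\epsilon'$. By the Baker--Campbell--Hausdorff formula, the logarithm of its $H$-component has norm at most $C(\epsilon')^{-\ell/(D-1)}$. Take for $\epsilon'$ a small constant multiple of $\epsilon$. For each $z$ only finitely many pairs $(\delta,U)$ are admissible, so one can be selected in a Borel way.
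\end{proof}

With $s$ as in \eqref{equ:conj}, we apply the lemma with some $\theta$ such that
\[8(\ell+1)(\ell+2)(s+1)\theta<1.\]
On $\mathfrak{h}$ we use the maximum norm of a basis. Let $R_1$ be large and put
\[R_{k+1}:=R_k^4,\qquad A_k:=R_k^{1/(8\ell+8)},\qquad a_k:=A_k^{1/(\ell+2)}.\]
Constants $C$ in the rest of this section depend neither on $k$ nor on $R_1$, and $R_1$ is taken large enough to absorb them. In particular, for $\epsilon=R_k^{-s-1}$ the lemma gives $\|U\|\leq a_k$.

\subsection{Maps of small slope}

\begin{definition}
A map $\phi\colon G\to Z$ has \emph{slope at most $\lambda$} if for all $g,g'\in G$ there is $b\in H$ with
\[\phi(g')=(g'g^{-1},b)\phi(g)\quad\text{and}\quad|b|\leq\lambda\,d(g,g').\]
Let $\Sigma$ be the set of sequences of tracks $(\phi_k,W_k)_{k\geq1}$ such that
\begin{itemize}
\item $\phi_k\colon G\to Z$ has slope at most $R_k^{-1/4}$;
\item $W_k\colon G\to\mathfrak{h}$ is bounded by $A_k$ and is $A_kR_k^{-1/2}$-Lipschitz;
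\item $\phi_k(g)=(e,\exp W_k(g))\phi_{k+1}(g)$ for all $g\in G$.
\end{itemize}
\end{definition}

By the Arzel\`a--Ascoli theorem, $\Sigma$ is a configuration space for the topology of locally uniform convergence of each track. We record two properties of slopes.

First, a map of slope at most $\lambda$ has the form
\begin{equation}\label{equ:lift}
\phi(g)=(g,h(g))\phi(e)\quad\text{with }h\colon G\to H\ \lambda\text{-Lipschitz and }h(e)=e.
\end{equation}
To see this, lift $\phi$ along the covering $(g,h)\mapsto(g,h)\phi(e)$. Stabilizers in $G\times H$ of points of $Z$ are discrete. So for $g'$ near $g$ the increment of the lift is the small element $(g'g^{-1},b)$. As $d$ is a length metric, \eqref{equ:lift} follows.

Second, the slope bound for $\phi_k$ is a consequence of the bounds for $W_k$ and $\phi_{k+1}$. Indeed, if $b$ serves for $\phi_{k+1}$ at the pair $g,g'$, then $b':=\exp(W_k(g'))\,b\,\exp(-W_k(g))$ serves for $\phi_k$. The Baker--Campbell--Hausdorff formula yields
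\begin{equation}\label{equ:slope}
\begin{split}
|b'|&\leq CA_k^\ell\bigl(\|W_k(g')-W_k(g)\|+|b|\bigr)\\
&\leq CA_k^\ell\bigl(A_kR_k^{-1/2}+R_k^{-1}\bigr)d(g,g')\leq R_k^{-1/4}d(g,g').
\end{split}
\end{equation}

Choose $\rho$ with $Z=(B_\rho\times B^H_\rho)z_0$, where $B^H_\rho$ denotes the ball in $H$, and define
\[V(\sigma):=\{g\in G;\,\phi_1(g)\in(\{e\}\times B^H_{2\rho})z_0\}.\]
For slope zero this is a translate of a model set. In general one may think of a model set whose window drifts.

\begin{lemma}\label{lem:V}
There are $r>0$ and a locally finite set $\Delta$ such that $V$ is a local map $\Sigma\to\mathcal{D}(r,\rho)$ with $V(\sigma)V(\sigma)^{-1}\subseteq\Delta$ for all $\sigma$.
\end{lemma}
\begin{proof}
Given $g$, write $\phi_1(g)=(a,w)z_0$ with $|a|,|w|\leq\rho$. The slope is at most $1$, so $\phi_1(a^{-1}g)=(e,bw)z_0$ with $|bw|\leq 2\rho$. Hence $V(\sigma)$ is $\rho$-dense. Now let $\phi_1(g)=(e,w)z_0$ and $\phi_1(g')=(e,w')z_0$ with $|w|,|w'|\leq2\rho$. Then $(g'g^{-1},(w')^{-1}bw)\in\Gamma$ for some $b$ with $|b|\leq|g'g^{-1}|$. So $g'g^{-1}$ belongs to
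\[\Delta:=\{\gamma;\,(\gamma,\gamma^*)\in\Gamma\text{ for some }\gamma^*\text{ with }|\gamma^*|\leq|\gamma|+4\rho\}.\]
This set is locally finite because $\Gamma$ is discrete, which also provides $r$. Locality is clear.
\end{proof}

\subsection{Proof of Theorem \ref{the:geometry}}

We construct $\pi$ by aligning larger and larger pieces of orbits through summable shifts, following the idea of \cite{Ru76,Ru88}.

\begin{lemma}\label{lem:pi}
There is an equivariant Borel map $\pi\colon X\to\Sigma$ such that, in every $\pi(x)$, the function $W_k$ is bounded by $a_k$ and is $a_kR_k^{-1/2}$-Lipschitz.
\end{lemma}
\begin{proof}
We first cut the orbits into cells, by the random radius device known from metric geometry \cite{GKL}. Fix a Borel linear order on $X$ and Borel $R_k$-nets $N_k$. For $t\in[2R_k,3R_k]$ let $c_k(x)$ be the least point of $N_k$ at distance at most $t$ from $x$, and put
\[\beta_k(x):=\min\{|d(x,y)-t|;\,y\in N_k\cap G.x\}.\]
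The function $\beta_k$ is $1$-Lipschitz on orbits. If $x,x'$ lie in one orbit and $c_k(x)\neq c_k(x')$, then some $y\in N_k$ is within $t$ of exactly one of them. Hence
\begin{equation}\label{equ:wall}
c_k(x)\neq c_k(x')\quad\Longrightarrow\quad\beta_k(x)+\beta_k(x')\leq d(x,x').
\end{equation}
By volume growth, at most $C$ points of $N_k$ lie within $4R_k$ of $x$. So for each $x$, the set of $t$ with $\beta_k(x)\leq 2R_k^{1/2}$ has length at most $CR_k^{1/2}$. By Fubini's theorem we can fix $t$ with $\nu\{\beta_k\leq 2R_k^{1/2}\}\leq CR_k^{-1/2}$. These bounds are summable. Thus the invariant set on which $\beta_k(x)-R_k^{1/2}\to\infty$ is conull, and we replace $X$ by it.

Write $x=g_k(x).c_k(x)$, so that $|g_k(x)|\leq 3R_k$, and put $\zeta_k(x):=(g_k(x),e)z_0$. For $y\in N_k$, Lemma \ref{lem:scheme} gives
\[\zeta_{k+1}(y)=(\delta_y,\exp(-U_y))z_0\quad\text{with}\quad|\delta_y|\leq R_k^{-s-1},\quad\|U_y\|\leq a_k,\]
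where we suppress the dependence of $\delta_y$ and $U_y$ on $k$. Define
\[w_k(x):=\min\{1,\beta_k(x)R_k^{-1/2}\}\,U_{c_k(x)}.\]
This function is bounded by $a_k$. It is $a_kR_k^{-1/2}$-Lipschitz on orbits: within a cell because $\beta_k$ is $1$-Lipschitz, and across cells by \eqref{equ:wall}. For $k\leq n$ put
\[\zeta_{k,n}(x):=(e,\exp w_k(x)\cdots\exp w_{n-1}(x))\,\zeta_n(x).\]

Fix $x$, let $n$ be large and put $y:=c_n(x)$. Then $w_n(x)=U_y$. Moreover $\beta_{n+1}(x)>3R_n\geq d(x,y)$, so $c_{n+1}(x)=c_{n+1}(y)$ and $g_{n+1}(x)=g_n(x)g_{n+1}(y)$. It follows that $(e,\exp w_n(x))\zeta_{n+1}(x)=(g_n(x)\delta_y,e)z_0$. Since $G$ and $H$ commute,
\[\zeta_{k,n+1}(x)=\bigl(g_n(x)\delta_yg_n(x)^{-1},e\bigr)\,\zeta_{k,n}(x).\]
By \eqref{equ:conj} this displacement has length at most $C/R_n$. Hence $\Phi_k(x):=\lim_n\zeta_{k,n}(x)$ exists, and $\Phi_k=(e,\exp w_k)\Phi_{k+1}$.

For fixed $g$ and large $n$ we have $c_n(g.x)=c_n(x)$, and so $\zeta_n(g.x)=(g,e)\zeta_n(x)$. Downward induction with \eqref{equ:slope} gives $\zeta_{k,n}(g.x)=(g,b)\zeta_{k,n}(x)$ for some $b$ with $|b|\leq R_k^{-1/4}|g|$. By compactness the same holds for $\Phi_k$. Thus $\phi_k(g):=\Phi_k(g.x)$ and $W_k(g):=w_k(g.x)$ define the required element $\pi(x)\in\Sigma$.
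\end{proof}

The gap between $a_k$ and $A_k$ leaves the room that is needed for pasting.

\begin{proof}[Proof of Theorem \ref{the:geometry}]
By Lemmas \ref{lem:V} and \ref{lem:pi} it remains to verify Definition \ref{def:pasting}. We use $T=T_k:=B_{R_k}$. Fix $x\in X$ and let $\sigma=(\phi_j,W_j)_j\in\Sigma$.

Choose $\delta=\delta(\sigma)$ and $u$ in fixed compact sets, as Borel functions of $\phi_{k+1}(e)$, such that $\Phi_{k+1}(x)=(\delta^{-1},u)\phi_{k+1}(e)$. Write $\pi(\delta.x)=(\phi_j^\circ,W_j^\circ)_j$. Then $\phi^\circ_{k+1}(e)=(e,u')\phi_{k+1}(e)$ with $|u'|\leq C$, and $u'$ can be chosen in the same Borel way. Let $h$ and $h^\circ$ be the lifts \eqref{equ:lift} of $\phi_{k+1}$ and $\phi_{k+1}^\circ$. We obtain
\[\phi_{k+1}^\circ(g)=(e,v(g))\phi_{k+1}(g),\qquad v(g):=h^\circ(g)\,u'\,h(g)^{-1}.\]
Both lifts are $R_k^{-1}$-Lipschitz. So on $T$ the function $\log v$ is bounded by $C$ and is $CR_k^{-1}$-Lipschitz. On $T$ define
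\[\widetilde W_k:=\log(\exp(W_k^\circ)\,v)\qquad\text{and}\qquad\widetilde W_j:=W_j^\circ\text{ for }j<k.\]
By Lemma \ref{lem:pi}, $\widetilde W_k$ is bounded by $Ca_k^\ell$ and has Lipschitz constant at most $Ca_k^{\ell}(a_kR_k^{-1/2}+R_k^{-1})$. Since $A_k=a_k^{\ell+2}$, each $\widetilde W_j$ with $j\leq k$ is bounded by $A_j$ and is $\kappa_j$-Lipschitz, where $\kappa_j:=A_jR_j^{-1/2}$.

We now interpolate, separately in each coordinate of $\mathfrak{h}$. For $j\leq k$ and $g\in T$ put
\begin{align*}
W_j^-(g)&:=\max_{g'\in\partial T}\bigl(W_j(g')-\kappa_jd(g,g')\bigr),\\
W_j^+(g)&:=\min_{g'\in\partial T}\bigl(W_j(g')+\kappa_jd(g,g')\bigr).
\end{align*}
These functions are $\kappa_j$-Lipschitz and satisfy $W_j^-\leq W_j\leq W_j^+$, with equality on $\partial T$. Let $W_j'$ be the median of $W_j^-$, $\widetilde W_j$ and $W_j^+$ on $T$, and let $W_j':=W_j$ elsewhere. Then $W_j'$ is $\kappa_j$-Lipschitz on $G$. It lies between $W_j$ and $\widetilde W_j$, so it is bounded by $A_j$. At distance at least $2R_j^{1/2}$ from $\partial T$ we have $W_j^-\leq-A_j$ and $W_j^+\geq A_j$, and hence $W_j'=\widetilde W_j$.

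Leave the tracks $j>k$ unchanged, and put $\phi_j':=(e,\exp W_j')\phi_{j+1}'$ for $j=k,\dots,1$. By \eqref{equ:slope} this defines an element $p(\sigma)\in\Sigma$. Properties (a) and (b) hold by construction. On the ball of radius $R_k-2R_k^{1/2}$ we have
\[\phi_k'=(e,\exp(W_k^\circ)v)\phi_{k+1}=\phi_k^\circ.\]
So the first $k-1$ tracks of $p(\sigma)$ and $\pi(\delta.x)$ agree on this ball. Finally $T\delta\subseteq B_{R_k+C}$. The volume asymptotics now give (c) and (d) for all large $k$.
\end{proof}

\section{Finite entropy}\label{sec:entropy}

We keep the assumptions on $G$ from Section \ref{sec:CPS}.

\subsection{Counting patches}

Let $\Delta\subseteq G$ be locally finite and let $\rho>0$. Fix a maximal $\rho$-separated set $\Lambda\subseteq G$ that contains $e$. It is $\rho$-dense. Constants may now depend on $\Delta$ and $\rho$.

\begin{lemma}\label{lem:count}
Consider all families $(t_g)_{g\in\Lambda}$ in $G$ such that $t_e=e$, and $t_{g'}t_g^{-1}\in\Delta\cap B_{5\rho}$ whenever $d(g,g')\leq 3\rho$. For $R\geq 1$ they have at most $\exp(C\mu(B_R))$ different restrictions to $\Lambda\cap B_R$.
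\end{lemma}
\begin{proof}
Join two points of $\Lambda\cap B_{R+\rho}$ if their distance is at most $3\rho$. This graph has at most $C\mu(B_R)$ vertices. Following geodesics, one sees that the component of $e$ contains $\Lambda\cap B_R$. On this component a family is determined by its increments along a spanning tree, and these lie in a fixed finite set.
\end{proof}

\begin{proposition}\label{pro:finite}
The hull of an FLC Delone set has finite topological entropy.
\end{proposition}
\begin{proof}
For suitable $\rho$ and $\Delta$, all elements $\omega$ of the hull are $\rho$-dense and satisfy $\omega\omega^{-1}\subseteq\Delta$. Suppose that $e\in\omega$. For $g\in\Lambda$ choose $t_g\in\omega$ within $\rho$ of $g$, with $t_e=e$. The patch $\omega\cap B_{2R}$ is determined by the points $t_g$ and the sets $\omega t_g^{-1}\cap B_{2\rho}\subseteq\Delta$ for $g\in\Lambda\cap B_{2R+\rho}$. By Lemma \ref{lem:count} there are at most $\exp(C\mu(B_R))$ such patches.

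Every element of the hull is of the form $a.\omega$ with $|a|\leq\rho$ and $e\in\omega$. Suppose that $\omega$ and $\omega'$ agree on $B_{2R}$ and that $d(a,a')\leq R^{-s-1}$. For $g\in B_R$ the sets $ga.\omega$ and $ga.\omega'$ agree on $B_{R-\rho}$, and $|ga'(ga)^{-1}|\leq C/R$ by \eqref{equ:conj}. So as $R\to\infty$, the distance between $ga.\omega$ and $ga'.\omega'$ tends to $0$ uniformly. Polynomially many sets of diameter $R^{-s-1}$ cover $B_\rho$. Hence, for every $\epsilon>0$ and all large $R$, the hull is covered by $\exp(C\mu(B_R))$ sets of diameter less than $\epsilon$ in the Bowen metric of $B_R$, with $C$ independent of $\epsilon$.
\end{proof}

\subsection{A finitary generator}

Let $(X,\nu)$ be free, ergodic and of finite entropy. By Theorem \ref{the:geometry} and Proposition \ref{pro:model} we may assume that $X$ is a strictly ergodic subsystem of $\mathcal{D}(r,\rho,\{0,1\}^\N)$ and that all its difference sets lie in one locally finite set $\Delta$. We want to replace the marks by finitely many. In order to keep unique ergodicity, the new marks have to depend on the old ones in an almost everywhere continuous way.

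Put $Y:=\{y\in X;\,e\in y\}$. On the free part of $X$ this is a cross section, and we scale $\mu$ so that $\nu_Y(Y)=1$. The measure $\nu_Y$ has no atoms, as almost every orbit meets $Y$ in an infinite set. For a function $\xi$ on $Y$ define
\[J^\xi(x):=\{(g,\xi(g.x));\,g\in x\},\]
and let $J_R^\xi(y)$ be the restriction of $J^\xi(y)$ to $B_R$. If $\xi$ takes finitely many values, then so does $J_R^\xi$ on $Y$. A function or set is \emph{readable from $\xi$} if, up to a null set, it is measurable with respect to $J^\xi|_Y$.

For $k\geq1$ let $\gamma_k(y)$ be the patch $y\cap B_k$ together with the first $k$ digits of its marks, and let $\gamma_0$ be constant. These are refining finite clopen partitions of $Y$ that separate points. Call a function on $Y$ with countably many values \emph{finitary} if it agrees almost everywhere with a function that is locally constant on an open conull set. A set is finitary if its indicator function is. For $g\in\Delta$, the map $y\mapsto g.y$ is continuous and measure preserving on the clopen set $\{y;\,g\in y\}$. Consequently a function is finitary if it is computed by a procedure that, for almost every $y$, stops after inspecting finitely many values $\xi(g.y)$ of finitary functions $\xi$.

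We need finitary sets $Y=N_0\supseteq N_1\supseteq\cdots$ such that, in almost every orbit, $N_n$ is a maximal $2^n$-separated subset of $N_{n-1}$. Each point of $Y$ with trivial stabilizer has a $2^n$-separated clopen neighbourhood, since $\Delta\cap B_{2^n}$ is finite. Enumerate these clopen sets. Go through them in order, and accept those points of $N_{n-1}$ in the current set that have distance at least $2^n$ from all points accepted earlier. This defines a finitary set $N_n$ as required. Almost every point of $Y$ lies within $2^{n+1}$ of $N_n$, and $\nu_Y(N_n)\to0$ by (C3).

Let $\nu_n$ be the normalized restriction of $\nu_Y$ to $N_n$, and put
\[h_n(k):=\nu_Y(N_n)\,H_{\nu_n}\bigl(J^{\gamma_k}_{2^{n+1}}\bigr).\]

\begin{lemma}\label{lem:bound}
We have $\sup_k\limsup_nh_n(k)<\infty$.
\end{lemma}
\begin{proof}
Let $q\colon X\to Y$ be a Borel map that moves points within their orbits by at most $\rho$. Put $\alpha:=J_{2\rho}^{\gamma_k}\circ q$, $R:=2^n$ and $F:=\Lambda\cap B_{3R}$. Choose $y$ according to $\nu_n$ and, independently, $a$ uniformly in $B_{R/3}$. By (C3) the law $\nu'$ of $x:=a.y$ is $\nu$ conditioned on a set of measure $\mu(B_{R/3})\nu_Y(N_n)$. Concavity of entropy gives
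\[\mu(B_{R/3})\nu_Y(N_n)H_{\nu'}(\alpha_F)\leq H_\nu(\alpha_F).\]

Define $t_g$ by $q(g.x)=t_g.q(x)$ for $g\in\Lambda$. This is a family as in Lemma \ref{lem:count}. For large $R$, every point of $Y$ within $2R$ of $y$ is within $2\rho$ of some $q(g.x)$ with $g\in F$. In particular $y=c.q(g_0.x)$ for some pair $(g_0,c)\in F\times(\Delta\cap B_{2\rho})$. So $J_{2R}^{\gamma_k}(y)$ is determined by $\alpha_F(x)$, by $(t_g)_{g\in F}$ and by this pair. The last two take at most $\exp(C\mu(B_{3R}))$ values, with $C$ independent of $k$. As $\nu_Y(N_n)\leq1/\mu(B_{R/3})$, we get
\[h_n(k)\leq\frac{H_\nu(\alpha_F)+C\mu(B_{3R})}{\mu(B_{R/3})}.\]
The limit superior of the right side is at most $9^Q(h(X,\nu)+C)$.
\end{proof}

The next proof combines Rokhlin's method of summable entropy increments \cite{Rokhlin} with the rearrangement of code words along orbits due to Krieger \cite{Kr70} and Seward \cite{Seward}. We match sets of exactly equal measure, which makes the result finitary.

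\begin{proposition}\label{pro:generator}
There is a finitary function $\eta$ on $Y$ with finitely many values such that $J^\eta$ is injective on a conull subset of $X$.
\end{proposition}
\begin{proof}
\emph{Step 1: a summable list of bits.} By Lemma \ref{lem:bound} and a diagonal argument, along some subsequence of $n$ the numbers $h_n(k)$ converge for every $k$. The limits are non-decreasing in $k$ and bounded. So we can choose $n_0<n_1<\cdots$ with
\[\sum_k\bigl(h_{n_k}(k+1)-h_{n_k}(k)\bigr)<\infty\quad\text{and}\quad\sum_k\nu_Y(N_{n_k})<\infty.\]
Let $n=n_k$ and $R=2^{n+1}$. For each value of $J_R^{\gamma_k}$, list the compatible values of $J_R^{\gamma_{k+1}}$ by decreasing conditional $\nu_n$-probability. For $y\in N_n$ let $\xi_k(y)\geq1$ be the position of $J_R^{\gamma_{k+1}}(y)$ in its list. This is a finitary function with finitely many values. The conditional probability at position $i$ is at most $1/i$, so
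\[\int_{N_n}\log\xi_k\,d\nu_Y\leq h_n(k+1)-h_n(k).\]

Fix a binary prefix code for the positive integers in which $i$ has length at most $2\log_2i+1$. For $k=0,1,\dots$ in turn we list the following functions. First comes the indicator function of $N_{n_k}$, with domain $N_{n_{k-1}}$, or with domain $Y$ if $k=0$. Then come the successive digits of the code word of $\xi_k$, each on the set where that digit exists. We obtain a sequence of finitary sets $E_j$ and finitary functions $b_j\colon E_j\to\{0,1\}$ with $\sum_j\nu_Y(E_j)<\infty$.

The list has two properties, for any function $\eta$. If $b_1,\dots,b_{j-1}$ and their domains are readable from $\eta$, then so is $E_j$, because the code is a prefix code. If all $b_j$ are readable from $\eta$, then so are all $\gamma_k$. Indeed, if $\gamma_k$ is readable, then $\xi_k$ determines $J_R^{\gamma_{k+1}}$ on $N_{n_k}$, and the balls of radius $R$ around $N_{n_k}$ cover almost all of $Y$.

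\emph{Step 2: addresses.} Consider a refining sequence of finite finitary partitions of $Y$ whose largest atom has measure tending to $0$. Assign to the atoms nested subintervals of $[0,1]$ whose lengths are their measures. Intersecting these intervals gives a uniformly distributed function $t\colon Y\to[0,1]$ for which the preimage of every interval is finitary. Applied to $(\gamma_k)$, this yields a finitary set $A\subseteq Y$ of irrational measure.

The law of $J^{1_A}$ under $\nu_Y$ has no atoms. Otherwise some level set of $J^{1_A}$ has positive measure. Its translates within $Y$ are level sets of the same measure, and by ergodicity they cover almost all of $Y$. Then $Y$ would be a union of finitely many level sets of equal measure, and $\nu_Y(A)$ would be rational. So the construction above also applies to the partitions $J_n^{1_A}$, $n\in\N$. From now on $t$ denotes the resulting function, which is readable from $1_A$.

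\emph{Step 3: storing the bits.} Let $I_1,I_2,\dots$ be consecutive half open intervals of lengths $\nu_Y(E_j)$, starting at $0$. They lie in $[0,m)$ for some integer $m$. Put
\[S_j:=\{y\in Y;\,t(y)\in I_j \bmod 1\}.\]
Then $\nu_Y(S_j)=\nu_Y(E_j)$, and each point lies in at most $m$ of the sets $S_j$. The endpoints of the intervals have only one accumulation point. Hence the list of all $j$ with $y\in S_j$ is a finitary function of $y$.

Enumerate $\Delta=\{g_1,g_2,\dots\}$ and fix $j$. In step $i$, match every unmatched $y\in E_j$ with $g_i.y$, provided that the latter is an unmatched point of $S_j$. The two sets of points that are never matched have equal measure, and no orbit meets both. By ergodicity they are null. We obtain a bijection $\psi_j\colon E_j\to S_j$ modulo null sets. Almost every point of $S_j$ is matched after finitely many steps, so $b_j\circ\psi_j^{-1}$ is finitary.

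Let $\eta(y)$ consist of $1_A(y)$ and of the word formed by the bits $b_j(\psi_j^{-1}(y))$, where $j$ runs in increasing order over the indices with $y\in S_j$. This function is finitary and takes finitely many values.

The function $t$, and hence every $S_j$, is readable from $\eta$. If $E_j$ is readable, then the matching procedure can be carried out on $J^\eta(y)$, and $b_j(y)$ can be looked up at $\psi_j(y)$. By induction and Step 1, all $b_j$ and therefore all $\gamma_k$ are readable. So $J^\eta$ is injective on a conull subset $Y_1\subseteq Y$, which we may take saturated for the orbit relation. If $x,x'\in G.Y_1$ have the same image and $g$ is a point of it, then $g.x$ and $g.x'$ lie in $Y_1$ and have the same image. Thus $x=x'$.
\end{proof}

\subsection{Proof of Theorem \ref{the:FLC}}

\begin{proof}[Proof of Theorem \ref{the:FLC}]
Clearly (iii) implies (ii). By Proposition \ref{pro:finite} and \cite[Theorem 6.30]{HS}, (ii) implies (i).

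Assume (i), and let $X$, $Y$ and $\eta$ be as in the previous subsection. We may assume that $\eta$ is locally constant on an open conull set $O\subseteq Y$. The set $X_1$ of all $x$ with $g.x\in O$ for every $g\in x$ is invariant and conull. The map $J^\eta$ is continuous on $X_1$. Indeed, if $x_i\to x$ in $X_1$ and points $g_i\in x_i$ converge to $g\in x$, then $g_i.x_i\to g.x\in O$, so the marks eventually agree.

Let $\widehat X$ be the closure of the graph of $J^\eta|_{X_1}$ in $X\times\mathcal{D}(r,\rho,\eta(Y))$. It is compact and invariant, and its fibre over each point of $X_1$ is a singleton. Any invariant probability measure on $\widehat X$ projects to $\nu$, and is therefore the image of $\nu$ under the graph map. So $\widehat X$ is uniquely ergodic, and so is its projection to the second factor. The support of the image of $\nu$ under $J^\eta$ is thus a strictly ergodic system of FLC sets with finitely many marks. By Proposition \ref{pro:generator} it is isomorphic to $(X,\nu)$. Lemma \ref{lem:unmark} removes the marks, and (iii) follows.
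\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Rd}]
Take the Delone set from Theorem \ref{the:FLC}(iii). Its hull is uniquely ergodic, so its topological entropy is $h$ by the variational principle for $\R^d$ \cite{TZ}. For FLC Delone sets in $\R^d$, topological entropy and patch counting entropy coincide \cite{BLR}.
\end{proof}

We close by showing that Theorem \ref{the:FLC} does not hold for every physical space.

\begin{example}\label{exa:noFLC}
Let $G=\R\times K$ with $K=(\mathbb{Z}/2\mathbb{Z})^\N$. This group has a uniform lattice, so it is a physical space. Any two points of an FLC Delone set $\omega\subseteq G$ are joined by a chain whose steps lie in a fixed finite set. Hence $\omega\omega^{-1}$ projects into a finitely generated, and thus finite, subgroup $K_0\subseteq K$. Each element of the hull then projects into a single coset of $K_0$. This defines an equivariant map from the hull onto $K/K_0$, so $\R$ acts ergodically for no $G$-invariant measure on the hull.

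On the other hand, choose rationally independent real numbers $\alpha_1,\alpha_2,\dots$, and let $(t,k)\in G$ act on $(\R/\mathbb{Z})^\N$ by adding $(t\alpha_i+k_i/2)_i$. This action is free and has entropy zero, and $\R$ acts ergodically. By Theorem \ref{the:JK} it has a strictly ergodic Delone model, but it has no FLC model.
\end{example}

\end{document}
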